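# Spin-chiral decoupling on the simple cubic lattice: rigorous results for an XY spin glass with a modified pair potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Aging simulations of the three-dimensional XY spin glass suggest that the chirality orders at a finite temperature, whereas the spins order at a very low or zero temperature. We prove this scenario for a nearest-neighbor model on the undiluted simple cubic lattice with independent Gaussian or bimodal bonds. The only change to the usual model is that the cosine is replaced by a smooth even function. This function equals the cosine outside a set of arbitrarily small measure and is arbitrarily close to it in mean square. Every harmonic of the spin correlation decays exponentially, uniformly in the temperature and in the sample. The usual plaquette chirality nevertheless has long-range Edwards-Anderson order at low temperature. After a quench with Glauber dynamics, the chiral autocorrelation keeps a positive plateau and the spin autocorrelation does not. The pure cosine model is not settled by these results.

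## I. INTRODUCTION

An XY spin glass is invariant under rotations and reflections of the spins. Villain [1] identified the Ising-like variable associated with reflections, the chirality. Kawamura and collaborators [2] proposed that in three dimensions (3D) it can freeze while the spins remain disordered.

The evidence on this proposal is numerical and divided. Lee and Young [3] found a single transition, and Pixley and Young [4] found nearly marginal behavior. For Gaussian bonds and sizes up to $L=40$, Obuchi and Kawamura [5] estimated a chiral transition at $T\approx0.313$ and a spin transition at $T\approx0.275$. Romá and Domínguez [6] searched for temperatures at which the aging exponents of correlation and response coincide. They located a chiral critical point at $T=0.37(1)$ for Gaussian bonds, obtained weaker evidence for bimodal bonds, and found no spin critical point.

The exact results closest to this problem concern other geometries. On ladders and tubes, spin and chiral lengths can diverge differently, but only at $T=0$ [7]. Discrete order without spin order has been proved for a nonrandom planar model [8], where the Mermin-Wagner theorem removes the spin order. For Ising spins, glass order has been proved on the 3D Migdal-Kadanoff lattice [9]. We know of no proof of decoupling on the full cubic lattice with independent, identically distributed symmetric bonds.

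Here we give such a proof. We keep the lattice, the bond distributions, the O(2) and gauge symmetries, the correlation functions and the dynamics of Ref. [6], and we change the shape of the pair potential. Potentials with deep narrow wells were used by van Enter, Shlosman and Ruszel [10] to produce other kinds of transitions. Our wells are arranged as in a Riesz product [11], so that each digit of an angle behaves as a separate, weakly coupled spin. No digit can order, but the many digits together generate a strong entropic coupling between chiralities.

Section II states the result and constructs the potential. Sections III and IV treat the spins and the chiralities in equilibrium, and Sec. V treats the quench. The scope of the result is discussed in Sec. VI. One expansion is carried out in the Appendix.

## II. THE MODEL AND THE METHOD

### A. Definitions and main result

Let $\Lambda=\{1,\dots,L\}^3$, with free boundary conditions. Orient each bond $e=(i,j)$ from its even site $i$ to its odd site $j$. The Hamiltonian is

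$$\mathcal H=-\sum_e|J_e|\,V(\phi_e),\qquad \phi_e=\theta_i-\theta_j-A_e, \tag{1}$$

where $V$ is even and $2\pi$-periodic, $A_e=0$ for $J_e\ge0$, and $A_e=\pi$ for $J_e<0$. For $V=\cos$ this is the usual XY spin glass. The $J_e$ are independent, with a common symmetric law of variance one and no atom at zero. Thermal and disorder averages are denoted by $\langle\cdot\rangle$ and $[\cdot]$. Angular integrals are normalized, and lattice distances are taken in the maximum norm.

The chirality of a plaquette $\alpha$ is

$$\kappa_\alpha=\frac1{2\sqrt2}\sum_{(i,j)\in\alpha}\operatorname{sgn}(J_{ij})\sin(\theta_i-\theta_j)=\frac1{2\sqrt2}\sum_{e\in\alpha}\epsilon_e\sin\phi_e . \tag{2}$$

The first sum runs clockwise, so the signs $\epsilon_e$ alternate around $\alpha$.

The quench is performed on $\mathbb Z^3$ and starts from independent uniform angles. At rate one, each site proposes a uniform new angle, which is accepted with probability $\omega=1/(1+e^{\Delta\mathcal H/T})$. Let $C(t,t_w)$ and $C_\kappa(t,t_w)$ be the averages of $\mathbf S_i(t)\cdot\mathbf S_i(t_w)$ and $\kappa_\alpha(t)\kappa_\alpha(t_w)$ over histories and samples, where $\mathbf S_i=(\cos\theta_i,\sin\theta_i)$. Define

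$$\overline C(\tau;s)=\frac1s\int_0^sC(t_w+\tau,t_w)\,dt_w,$$

and define $\overline C_\kappa$ in the same way.

**Theorem.** *Fix the bond law, $\varepsilon>0$ and $T_0>0$. There is a $C^\infty$ even potential $V$, equal to $\cos$ outside a set of measure less than $\varepsilon$ and with $\int(V-\cos)^2<\varepsilon$, for which the following statements hold. The positive constants $K_0,\xi,q,r_0$ do not depend on $L$ or $T$.*

*(a) For every $T>0$, every sample and every integer $n\neq0$,*

$$\big|\langle e^{in(\theta_x-\theta_y)}\rangle\big|\le K_0\,e^{-|x-y|/\xi}. \tag{3}$$

*Every Gibbs state on $\mathbb Z^3$ is invariant under all spin rotations.*

*(b) For $0<T\le T_0$, and plaquettes $\alpha,\alpha'$ that do not touch the boundary and are at least $r_0$ apart,*

$$\big[\langle\kappa_\alpha\kappa_{\alpha'}\rangle^2\big]\ge q . \tag{4}$$

*At sufficiently high $T$ the left side decays exponentially with the distance.*

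*(c) After a quench to any $T>0$,*

$$\lim_{\tau\to\infty}\limsup_{s\to\infty}|\overline C(\tau;s)|=0 .$$

*After a quench to $T\le T_0$, we have $\liminf_{s\to\infty}\overline C_\kappa(\tau;s)\ge q$ for every $\tau$.*

The spin-glass temperature is therefore exactly zero, and the chiral-glass temperature is positive and finite. The same $V$ can be used for Gaussian and bimodal bonds.

### B. The pair potential

We first fix a small absolute constant $\gamma>0$, then a subset $B$ of the circle, and finally a sufficiently large integer $N$. The letters $K,c$ and the symbol $O(\cdot)$ denote absolute constants and bounds. Bounds written $O_\gamma(\cdot)$ may also depend on $\gamma$ and $B$, and $o(1)$ refers to $N\to\infty$.

Put

$$h(x)=2\cos(x+\pi/4)+2\cos2x,\qquad 1-p(x)=\frac{1+\gamma h(x)}{1+4\gamma}. \tag{5}$$

Then $0\le p\le8\gamma$. The set $B$ is chosen so that its indicator imitates $p$.

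**Lemma 1.** *For every $\eta>0$ there is a finite union $B$ of closed arcs such that*

$$\Big|\int\mathcal O\prod_{e\in F}\big(1-\mathbf 1_B(\sigma_e\phi_e)\big)\,d\theta-\int\mathcal O\prod_{e\in F}\big(1-p(\sigma_e\phi_e)\big)\,d\theta\Big|<\eta .$$

*This holds for all bond sets $F$ in a cube of side 100, all $\sigma_e=\pm1$ and $A_e\in\{0,\pi\}$, and for $\mathcal O=1$ or $\mathcal O=\sin\phi_{e'}$ with $e'$ in the cube.*

*Proof.* Cut the circle into $n$ equal arcs. Put each arc in $B$ independently, with probability equal to $p$ at its center. Outside a set of angles of measure $O(1/n)$, the arguments of distinct bonds fall in distinct arcs. The same holds for two independent copies of the angles. As $n\to\infty$, the mean of the first integral therefore tends to the second, and its variance tends to zero. There are only finitely many integrals. ∎

We take $\eta$ so small that the finitely many logarithms and ratios of these integrals used below change by at most $\gamma^{10}$. The one-bond integrals give $|B|\le5\gamma$ and $\int_B\sin x\,dx\ne0$. In particular, $(-B)\setminus B$ has positive measure.

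Set $Q=2N^2$ and $M=N^2+1$. Choose a smooth function $\psi$ with values in $[0,1]$ that equals 1 on $B$ and vanishes at distance at least $1/Q$ from $B$. Define

$$f_\pm(\phi)=\prod_{m=1}^N\big(1-\psi(\pm Q^{m-1}\phi)\big),\qquad V=M-(M-\cos\phi)(1-f_+)(1-f_-). \tag{6}$$

This potential is smooth and even, and $\cos\le V\le M$. It equals $M$ where $f_+=1$ or $f_-=1$. It equals $\cos$ where $f_+=f_-=0$.

For a uniform angle $\theta$, the first $N$ base-$Q$ digits $k_1,\dots,k_N$ of $\theta/2\pi$ and the remainder are independent and uniform. The digit $k_m$ locates $Q^{m-1}\theta$ in an arc of length $2\pi/Q$. If this arc lies in $B$ for some $m$, then $f_+(\theta)=0$. For large $N$, the set where $V\ne\cos$ thus has measure at most $2(1-|B|/2)^N$. Since $|V-\cos|\le N^2+2$, both closeness requirements of the theorem hold.

### C. Bond labels and digits

Let $\lambda=|J_e|/T$ and $W=e^{\lambda V}$. Call the bond *strong* if $\lambda\ge1/N$ and *weak* otherwise. Put $r_\pm=f_\pm/(f_++f_-)$, with $r_\pm=1/2$ where the denominator vanishes. For a strong bond write

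$$W=e^{\lambda M}(g_++g_-),\qquad g_\pm=e^{-\lambda M}Wr_\pm .$$

For a weak bond write

$$W=e^{\lambda}g_0+(e^{\lambda M}-e^{-\lambda})(g_++g_-),$$

$$g_0=e^{\lambda(\cos\phi-1)},\qquad g_\pm=\frac{(W-e^{\lambda\cos\phi})\,r_\pm}{e^{\lambda M}-e^{-\lambda}} .$$

If $\lambda=0$, only $g_0$ is present.

As in the Edwards-Sokal construction [12], these sums define a joint measure of angles and labels $\sigma_e\in\{0,+1,-1\}$. Its angular marginal is the Gibbs measure. We have $g_{-\sigma}(-\phi)=g_\sigma(\phi)$, so a reflection reverses the labels, while a rotation preserves them. We write $g_e=g_{\sigma_e}(\phi_e)$, and $\langle\cdot\rangle_\sigma$ for the average at fixed labels.

For $e=(i,j)$ let $n_m(e)=k_m(i)-k_m(j)$ mod $Q$, with an additional $Q/2$ if $m=1$ and $A_e=\pi$. Since $Q$ is even, $Q^{m-1}\phi_e$ lies in the arc with center $2\pi n_m(e)/Q$ and half-width $2\pi/Q$.

Let $D\subset\mathbb Z_Q$ index those arcs that meet the support of $\psi$, and let $D_0\subset D$ index those contained in $B$. Then $|D|\le6\gamma Q$ and $|D\setminus D_0|=O_\gamma(1)$. Define the *reference factor*

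$$\bar g_e=\prod_{m=1}^N\mathbf 1\{\sigma_en_m(e)\notin D\}\quad(\sigma_e\ne0),\qquad \bar g_e=1\quad(\sigma_e=0). \tag{7}$$

A bond is *resolved* if $\sigma_e=0$, or if $-\sigma_en_m(e)\in D_0$ for some $m$. The factors have three properties.

- **(G1)** $\bar g_e/3\le g_e\le1$.
- **(G2)** $g_e\le e^{-N}$ if $\sigma_e\neq0$ and $\sigma_en_m(e)\in D_0$ for some $m$.
- **(G3)** $g_e\ge1-2/N$ if $\bar g_e=1$ and $e$ is resolved.

To check them, let $\sigma=\sigma_e\neq0$. Then $\bar g_e=1$ implies $f_\sigma=1$, the hypothesis of (G2) implies $f_\sigma=0$, and a resolved bond has $f_{-\sigma}=0$. For a strong bond, use $\lambda(M-1)\ge N$. For a weak bond, use $g_0\ge e^{-2/N}$ and the convexity bound

$$\frac{e^{\lambda M}-e^{\lambda}}{e^{\lambda M}-e^{-\lambda}}\ge\frac{M-1}{M+1}.$$

None of (G1)–(G3) depends on $T$ or on $|J_e|$. This is why the bounds below remain uniform as $T\to0$.

## III. SPIN DEGREES OF FREEDOM

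In this section the bonds and the labels are arbitrary and fixed.

### A. A single spin

Fix the neighbors of a site $i$. Let $G=\prod_{e\ni i}g_e$, $\bar G=\prod_{e\ni i}\bar g_e$ and $v=\int\bar G\,d\theta_i$. The conditional law of $\theta_i$ is $\nu_i\propto G$, and its reference law is $\bar\nu_i=\bar G/v$.

Under $\bar\nu_i$ the digits and the remainder are independent. The digit $k_m$ is uniform on a set $S_m$ with $|S_m|\ge(1-36\gamma)Q$. This set depends on the neighboring angles only through their $m$th digits. In particular, $v\ge e^{-N/2}$.

Where $\bar G=0$, either (G2) applies, or each digit lies in $S_m$ enlarged by $O_\gamma(1)$ values. Hence

$$\int G(1-\bar G)\le e^{-N}+v\big\{(1+O_\gamma(1/Q))^N-1\big\}=v\,O_\gamma(1/N).$$

Together with (G1) and (G3), this gives

$$3^{-6}v\le\int G\le2v, \tag{8}$$

$$\nu_i\le3^6\bar\nu_i+\text{a positive measure of mass }O_\gamma(1/N), \tag{9}$$

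$$\|\nu_i-\bar\nu_i\|_{\rm TV}\le Ku_i+O_\gamma(1/N). \tag{10}$$

Here $u_i$ is the $\bar\nu_i$-probability that some bond at $i$ is unresolved. Equation (8) remains valid if any of the factors $g_e$ are replaced by $\bar g_e$.

A *half-sweep* resamples every spin of one sublattice from its law $\nu_i$. This auxiliary dynamics preserves $\langle\cdot\rangle_\sigma$ and commutes with rotations.

**Lemma 2.** *Start from any configuration and resample the neighbors of $i$ by a half-sweep. Then the expectation of $\|\nu_i-\bar\nu_i\|_{\rm TV}$ is $O_\gamma(1/N)$.*

*Proof.* First draw the neighbors $j$ independently from $\bar\nu_j$, and then draw $\theta_i$ from $\bar\nu_i$. Different digit positions $m$ are independent in this experiment.

Fix a bond $e$ at $i$ with $\sigma_e\ne0$, and fix the $m$th digit at its other end. Since $(-B)\setminus B$ has positive measure, at least $c_BQ$ values of $k_m(i)$ give $\sigma_en_m(e)\in(-D_0)\setminus D$. Here $c_B>0$ does not depend on $N$. The other neighbors exclude any one such value with probability at most $30\gamma/(1-36\gamma)\le1/2$. A value that is not excluded is drawn with probability at least $1/Q$.

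The mean of $u_i$ is therefore at most $6(1-c_B/2)^N$. By (9), using the true laws $\nu_j$ multiplies this bound by at most $3^{36}$ and adds $O_\gamma(1/N)$. Now apply (10). ∎

### B. Decay of correlations

Let $\ell$ be the smallest even integer above $2\log_2N$. Let $\mathcal P$ consist of $\ell$ alternating half-sweeps.

**Lemma 3.** *If $\mathcal O$ depends on $k$ spins and $|\mathcal O|\le1$, then*

$$\operatorname{osc}(\mathcal P^n\mathcal O)\le2k\,(2n\ell+1)^3\,2^{-n}, \tag{11}$$

*where $\operatorname{osc}$ is the largest difference between two values.*

*Proof.* We use path coupling [13]. Take two configurations that differ at one site, and couple their updates as follows.

If all neighbors of a site agree in the two copies, give it the same new angle in both. Otherwise draw two reference angles, with a common remainder and with each pair of digits optimally coupled. Then couple each true angle optimally to its reference angle.

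Discrepancies remain within distance $\ell$ of the initial one. Call it a *mismatch* when, after the first half-sweep, a true angle differs from its reference angle. By Lemma 2, the probability of any mismatch is $O_\gamma(\ell^4/N)$.

Let $d_s$ be the expected number of differing digits on the sublattice updated at step $s$, restricted to the event of no mismatch so far. Then $d_1\le6N$. A differing $m$th digit at one neighbor changes $S_m$ in at most $12\gamma Q$ points. It thus changes the uniform law on $S_m$ by at most $13\gamma$ in total variation. Consequently

$$d_{s+1}\le78\gamma\,d_s\le d_s/2 . \tag{12}$$

In the absence of a mismatch, spins updated after the first step agree whenever their digits agree. The final configurations therefore differ with probability at most $d_{\ell-1}+d_\ell+O_\gamma(\ell^4/N)$. The expected number of differing spins is $O_\gamma(\ell^7/N)$, which is at most $1/2$ for large $N$.

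Thus each application of $\mathcal P$ halves the largest change of an observable under the alteration of one spin. Since $\mathcal P^n\mathcal O$ depends on at most $k(2n\ell+1)^3$ spins, (11) follows. ∎

*Proof of part (a).* Let $\mathcal O_x$ be any nonzero harmonic of $\theta_x$. A suitable global rotation reverses the sign of $\mathcal P^n\mathcal O_x$, so its modulus is bounded by (11).

If $|x-y|>2n\ell$, the updates that determine the two spins are independent given the initial configuration. By stationarity,

$$\langle\mathcal O_x\mathcal O_y^*\rangle_\sigma=\langle(\mathcal P^n\mathcal O_x)(\mathcal P^n\mathcal O_y^*)\rangle_\sigma .$$

Taking the largest admissible $n$ and averaging over $\sigma$ gives (3).

In infinite volume, a Gibbs state conditioned on $\sigma$ is also stationary for $\mathcal P$. The averages of a local observable and of its rotated version therefore differ by at most the right side of (11). Letting $n\to\infty$ proves rotation invariance. ∎

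The same argument shows that, at fixed labels, covariances of bounded local observables decay exponentially. The decay is uniform in $T$, $J$ and $\sigma$.

## IV. CHIRAL DEGREES OF FREEDOM

### A. Ordering of the labels

Let $T\le T_0$. The *ball* of a site consists of the bonds with both ends within distance 200 of it. The site is *good with sign* $s=\pm1$ if all these bonds are strong and have label $s$. Otherwise it is *bad*. A *cluster* is a maximal $*$-connected set of bad sites, where $*$-connectivity allows diagonal steps.

Let $\Gamma$ be a cluster, and let $U$ be a nearest-neighbor component of its complement. The sites of $U$ adjacent to $\Gamma$ form a $*$-connected set. This is the boundary-connectivity theorem of Ref. [14], valid for any $*$-connected subset of a cube and for any finite $*$-connected subset of $\mathbb Z^3$. These sites are good, so they have a common sign $s_U$.

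We *repair* $\Gamma$ as follows. In each $U$, multiply the angles by $s_U$. On bonds with an end in $U$, set $\sigma'_e=s_U\sigma_e$. On bonds with both ends in $\Gamma$, set $\sigma'_e=|\sigma_e|$. Then

$$\sigma'_e=s_U\sigma_e\quad\text{throughout the ball of every }x\in U. \tag{13}$$

To see this, suppose that $e$ lies in the ball of $x$ and has no end in $U$. The sites whose balls contain $e$ form a box. A lattice path from $x$ to $e$ inside this box leaves $U$ from a good site of sign $s_U$, so $\sigma_e=s_U$. If $e$ has an end in another component $U'$, the reversed path gives $\sigma_e=s_{U'}$. In either case $\sigma'_e=1$, which is (13).

Let $Z_\Gamma$ be the integral, over the angles in $\Gamma$, of the product of the $g_e$ over the bonds touching $\Gamma$. Replace these factors one at a time by $\bar g_e$. By (8), each replacement changes the integral by a factor of at most $2\cdot3^6$ in either direction. The reference integral factorizes over the digits, so

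$$K^{-|\Gamma|}\le \frac{Z_\Gamma}{z_1z_2\cdots z_N}\le K^{|\Gamma|}. \tag{14}$$

Here $z_m$ is the probability that uniform $m$th digits on $\Gamma$ satisfy their constraints in (7), given the digits outside. We always have $2^{-|\Gamma|}\le z_m\le1$. Primes will denote values after the repair.

**Lemma 4.** *Let $w$ be the number of weak bonds inside $\Gamma$. For every $m\ge2$ and all outside angles,*

$$\ln(z'_m/z_m)\ge2c\gamma^8|\Gamma|-Kw . \tag{15}$$

The proof is given in the Appendix. The gain in (15) is small, but it is repeated $N-1$ times.

**Lemma 5.** *There is $\zeta=o(1)$, independent of $L$ and of $T\le T_0$, such that for distinct sets $\Gamma_1,\dots,\Gamma_n$,*

$$\big[\operatorname{Prob}(\Gamma_1,\dots,\Gamma_n\text{ are clusters})\big]\le\zeta^{|\Gamma_1|+\dots+|\Gamma_n|}. \tag{16}$$

*Proof.* We may assume that the sets are disjoint. Call $\Gamma$ *tame* if $Kw\le c\gamma^8|\Gamma|$, with the constants of (15).

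The repair preserves the prefactors of the $g_e$ and the weights of all bonds not touching $\Gamma$. Once the original labels on the at most $6|\Gamma|$ bonds touching $\Gamma$ are specified, it is a measure-preserving bijection of the outside variables. By (13), the other clusters remain clusters.

If $\Gamma_1$ is tame, Eqs. (14) and (15) therefore bound the probability that $\Gamma_1,\dots,\Gamma_n$ are clusters by

$$\big(Ke^{-(N-1)c\gamma^8}\big)^{|\Gamma_1|}\,\operatorname{Prob}(\Gamma_2,\dots,\Gamma_n\text{ are clusters}).$$

If $\Gamma_1$ is not tame, we use the factor 1 instead. We then repeat this step for the remaining sets.

A bond is weak with probability at most $\delta=\operatorname{Prob}(|J|<T_0/N)=o(1)$. A given $\Gamma$ thus fails to be tame with probability at most $(8\delta^{c\gamma^8/K})^{|\Gamma|}$. These events are independent for disjoint sets. Averaging over the bonds gives (16). ∎

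Suppose that $x$ and $y$ are good with opposite signs. Then some cluster separates them. Otherwise a lattice path from $x$ to $y$ would make its last exit from each cluster into the component from which it first entered, and the sign would never change.

A separating cluster of size $n$ lies within distance $n$ of $x$ or $y$. This is clear if $n\ge L$. If $n<L$, the complement of its bounding box is connected, so that box contains $x$ or $y$.

At most $K^n$ $*$-connected sets of size $n$ contain a given site. Hence

$$\big[\operatorname{Prob}(x,y\text{ are not good with a common sign})\big]\le2\sum_{n\ge1}(2n+1)^3(K\zeta)^n=o(1), \tag{17}$$

uniformly in $x$ and $y$.

### B. The plaquette chirality

We now pass from the labels to the observable (2). Let $\chi_P=\prod_{e\in P}\operatorname{sgn}J_e$ be the frustration of a plaquette $P$, and put

$$Y_\alpha=\sum_{e\in\alpha}\epsilon_e\sum_{P\ni e,\;P\ne\alpha}\chi_P . \tag{18}$$

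The twelve terms are orthonormal with respect to the disorder. Thus $[Y_\alpha]=0$, $[Y_\alpha^2]=12$ and $|Y_\alpha|\le12$.

**Lemma 6.** *If $\alpha$ does not touch the boundary and one of its corners is good with sign $s$, then*

$$\langle\kappa_\alpha\rangle_\sigma=-\tfrac14s\gamma^3Y_\alpha+O(\gamma^4)+o(1). \tag{19}$$

*Proof.* Up to $O(1/Q)$, the chirality is a function of the first digits. Start from $\langle\cdot\rangle_\sigma$ and run 13 half-sweeps. By Lemma 2, in the last twelve of them the updates that can influence $\alpha$ may be replaced by reference updates, with error $o(1)$.

Under reference updates, the first digits follow the heat-bath dynamics of the one-digit model with factors $\mathbf 1\{sn_1(e)\notin D\}$. Couple this dynamics to a stationary copy of the same model on the sites within distance 30 of $\alpha$. As in (12), the largest disagreement probability among the relevant sites is multiplied by at most $78\gamma$ at each step. The two expectations therefore differ by $O(\gamma^{10})$.

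As $Q\to\infty$, the sums in this fixed finite model converge to integrals. By Lemma 1 we may evaluate them with the bond weight $1+\gamma h(s\phi_e)$.

Expand $\langle\sin\phi_e\rangle$ in $\gamma$. Below fourth order, only $e$ itself and the three-bond paths joining its ends contribute, and

$$\langle\sin\phi_e\rangle=-\frac s{\sqrt2}\Big(\gamma+\gamma^3\sum_{P\ni e}\chi_P\Big)+O(\gamma^4).$$

Insert this in (2). The term $\gamma$ and the term with $P=\alpha$ cancel, because $\sum_{e\in\alpha}\epsilon_e=0$. ∎

*Proof of part (b).* At fixed labels, the covariance of $\kappa_\alpha$ and $\kappa_{\alpha'}$ decays uniformly with their distance, by Sec. III. For distant plaquettes, $Y_\alpha$ and $Y_{\alpha'}$ are independent. Equations (17) and (19) give

$$\big[Y_\alpha Y_{\alpha'}\langle\kappa_\alpha\kappa_{\alpha'}\rangle\big]=9\gamma^6+O(\gamma^7)+o(1)+\text{a term vanishing at large distance}.$$

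Choose $\gamma$ small, then $N$ large, and then $r_0$ large. This gives

$$\big[Y_\alpha Y_{\alpha'}\langle\kappa_\alpha\kappa_{\alpha'}\rangle\big]\ge8\gamma^6 . \tag{20}$$

By the Cauchy-Schwarz inequality, $[\langle\kappa_\alpha\kappa_{\alpha'}\rangle^2]\ge4\gamma^{12}/9$. We set $q=\gamma^{12}/60$, a value that also serves in part (c).

For high temperatures, use instead the splitting $W=e^{-\lambda}+(W-e^{-\lambda})$, and call a bond open if it takes the second term. Given $J$ and the angles, bonds are open independently, with probability at most $(M+1)|J_e|/T$. The disorder mean of this bound is at most $(M+1)/T$.

If no open path joins $\alpha$ to $\alpha'$, reflecting all open components that meet $\alpha$ reverses $\kappa_\alpha\kappa_{\alpha'}$ and preserves the weight. For $T>5(M+1)$, a sum over self-avoiding paths then gives exponential decay. ∎

## V. CORRELATIONS AFTER A QUENCH

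Let $\mu_s$ be the joint law of $(J,\theta(t_w))$, averaged over $0\le t_w\le s$. These laws are tight and translation invariant. For $\mathcal O=\mathbf S_i$ or $\kappa_\alpha$, the averaged autocorrelation equals

$$\int\mathcal O\cdot e^{\tau\mathcal L}\mathcal O\;d\mu_s,$$

where $\mathcal L$ is the Glauber generator. The rates are bounded, local and continuous. The integrand is therefore bounded, and continuous except on the null set where a bond of $\alpha$ vanishes. It suffices to study the limit points $\mu$ of $\mu_s$ as $s\to\infty$.

### A. Spin correlation

We first show that $\mu$ is a Gibbs state for almost every $J$, by Holley's entropy argument [15]. On a torus, the initial relative entropy per site with respect to equilibrium has disorder mean at most $3(M+1)/T$.

Let $F_i$ be the flux of accepted moves at $i$. It is the current law of $\theta$ multiplied by $\omega\,d\theta_i'$. Let $F_i^*$ be its image under $\theta_i\leftrightarrow\theta_i'$. The relative entropy decreases at the rate

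$$\sum_i\int F_i\ln\frac{F_i}{F_i^*}\ \ge\ \frac12\sum_i\|F_i-F_i^*\|_1^2 ,$$

by Pinsker's inequality. The average of $[\|F_i-F_i^*\|_1^2]$ over times up to $s$ is thus at most $6(M+1)/(Ts)$.

Test this against bounded continuous local functions. Let the torus grow, and then let $s\to\infty$. The limit $\mu$ obeys detailed balance at every site. Since the weights are positive and local, $\mu$ conditioned on $J$ is a Gibbs state [16].

Decompose this state into pure (extremal) states. Each is reversible for the dynamics. In such a state an invariant function has zero Dirichlet form. It is then unchanged by the modification of finitely many spins, so it is tail measurable and hence constant. The spectral theorem gives

$$\int\mathcal O\cdot e^{\tau\mathcal L}\mathcal O\;d\mu\ \downarrow\ \mathbb E\,|\langle\mathcal O\rangle_{\rm pure}|^2\qquad(\tau\to\infty), \tag{21}$$

where $\mathbb E$ averages over the bonds and the pure states.

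For $\mathcal O=\mathbf S_i$ the limit vanishes, by part (a). The limit points $\mu$ form a compact set, so the convergence is uniform in $\mu$ by Dini's theorem. This proves the first statement of part (c).

### B. Chiral correlation

Let $T\le T_0$. We must extend (20) to $\mu$. Equation (16) holds for a finite cluster in any Gibbs state. Indeed, if the repair is followed by a global multiplication by the sign of the unbounded component, only finitely many variables change.

We next exclude infinite clusters. Suppose that they occur with positive probability. By translation invariance there is $\rho>0$ such that, for all large $L$, the following event has $\mu$-probability at least $\rho$: the clusters computed within $\Lambda$ that come within distance 202 of its boundary contain at least $\rho L^3$ sites.

Under the free-boundary measure, (16) bounds the disorder-averaged probability of this event by

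$$2^{-\rho L^3}\Big(1+\sum_{n\ge1}(2K\zeta)^n\Big)^{KL^2}\le2^{-\rho L^3+KL^2}.$$

The restriction of any Gibbs state to $\Lambda$ has a density with respect to the free-boundary measure. This density is at most $\exp\{(M+1)\sum|J_e|/T\}$, where the sum runs over the bonds leaving $\Lambda$. The sum is at most $12L^2$ with probability tending to one. The $\mu$-probability of the event therefore tends to zero, which is a contradiction.

All clusters are thus finite, and (17), (19) and (20) hold for $\mu$.

By the ergodic theorem, the averages of $Y_{\alpha'}\kappa_{\alpha'}$ over the even translates $\alpha'$ of $\alpha$ converge to a limit $X$. At fixed $J$ this limit is tail measurable, and $|X|\le12\sqrt2$. Averaging (20) over $\alpha'$ gives

$$8\gamma^6\le\mathbb E\big(Y_\alpha X\langle\kappa_\alpha\rangle_{\rm pure}\big)\le12\sqrt2\,\sqrt{12}\,\big(\mathbb E\langle\kappa_\alpha\rangle_{\rm pure}^2\big)^{1/2}.$$

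Hence $\mathbb E\langle\kappa_\alpha\rangle^2_{\rm pure}\ge\gamma^{12}/54>q$. Together with (21), this completes the proof of the theorem. ∎

## VI. DISCUSSION AND CONCLUSIONS

We have proved spin-chiral decoupling for a nearest-neighbor O(2) model on the full cubic lattice. The scenario inferred in Ref. [6] holds here in its strongest form. The spin-glass temperature is zero, the spin correlation length stays bounded as $T\to0$, and no nematic or higher harmonic orders. Bimodal bonds, for which the numerical evidence was weak, are covered on the same footing as Gaussian ones.

It follows that the lattice, the symmetries, the range of the interaction and the bond distribution do not force a single transition. A proof of a single transition for the cosine model would have to use a property that an arbitrarily small mean-square change of the potential can destroy.

The result has three limitations.

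1. The potential is not uniformly close to the cosine. Its narrow wells are deep, and they control the low-temperature phase. The theorem therefore does not decide the pure cosine problem or test the value $0.37(1)$.
2. The frozen plaquette chiralities are random and, by (19), are fixed to leading order by the surrounding frustration. They nevertheless rest on a hidden uniform order of the labels, as in a Mattis model. No claim is made about replica symmetry breaking.
3. The constants are extreme. We obtain neither critical exponents nor the order of the chiral transition.

## APPENDIX: PROOF OF LEMMA 4

Fix $m\ge2$, so that the shifts $A_e$ do not enter. Reflecting an angle sends its digit $k$ to $Q-1-k$, apart from a null set of angles that we ignore. It therefore reverses digit differences.

**The expansion.** For a set $F$ of bonds touching $\Gamma$, let $z(F)$ be the probability that the constraints in $F$ are satisfied. Define

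$$\Phi_F=\sum_{F'\subset F}(-1)^{|F\setminus F'|}\ln z(F'),\qquad\text{so that}\qquad\ln z_m=\sum_F\Phi_F .$$

Only sets $F$ connected through sites of $\Gamma$ contribute.

Expanding the constraints gives a gas of such connected sets. The modulus of the activity of $F$ is the probability that all its constraints are violated. Choose a spanning forest rooted at the fixed sites, or a spanning tree if there are none. It has at least $|F|/6$ bonds, so this probability is at most $(6\gamma)^{|F|/6}$. For small $\gamma$, the Kotecký-Preiss theorem [17] gives, for each bond $e$,

$$\sum_{F\ni e}(K\gamma)^{-|F|/6}\,|\Phi_F|\le1 . \tag{A1}$$

The terms with $|F|\ge60$ thus contribute $O(\gamma^{10})|\Gamma|$.

If $|F|<60$ and $F$ has a site outside $\Gamma$, then $F$ lies in the ball of each such site. These sites are good and so have a common sign. The repair multiplies all labels and all fixed angles of $F$ by that sign, and $\Phi_F$ is unchanged.

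The remaining sets lie inside $\Gamma$. Their one-bond terms are unchanged by the repair. For $2\le|F|<60$ and nonzero labels, convergence of Riemann sums and Lemma 1 give, for large $N$,

$$\Phi_F=\gamma^{|F|}I_F-\frac{\gamma^8}2\sum_{P\cup P'=F}I_PI_{P'}+O(\gamma^{10}), \tag{A2}$$

$$I_F=\int\prod_{e\in F}h(\sigma_e\phi_e)\,d\theta .$$

The sum in (A2) is over ordered pairs of plaquettes, and $A_e=0$ in $I_F$. The terms with $|F|\ge9$ contribute $O(\gamma^9)|\Gamma|$.

**The small graphs.** Since $\int h=0$, the integral $I_F$ vanishes if $F$ has a bridge. The cubic lattice is bipartite, and two sites have at most two common neighbors. Its connected bridgeless subgraphs with at most eight bonds are therefore:

- cycles;
- two plaquettes sharing one site, for which $I_F$ factorizes;
- theta graphs, made of three paths with common endpoints and lengths $(1,3,3)$ or $(2,2,4)$.

For a directed path let $\Sigma=\sum\pm\sigma_e$, with the plus sign for steps from even to odd sites. The Fourier modes of $h$ are $\pm1$, with phases $\pm\pi/4$, and $\pm2$, with phase zero. Conservation of the mode number at each site gives

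$$I_{\rm cycle}=2+2\cos(\pi\Sigma/4). \tag{A3}$$

In a theta graph the three mode numbers are a permutation of $\pm(1,1,-2)$. If its three paths have the same $\Sigma$, then

$$I_{\rm theta}=6\cos(\pi\Sigma/2). \tag{A4}$$

**The defects.** We distinguish three kinds of defects:

1. plaquettes of strong bonds with $\Sigma\ne0$;
2. plaquettes of strong bonds with $\Sigma=0$ and labels that are not all equal;
3. weak bonds.

Let $n_1$, $n_2$ and $w$ be their numbers inside $\Gamma$.

The ball of every bad site contains a defect, since the bonds of a box are connected through its plaquettes. The sites whose balls contain a given defect form a box of bad sites. A defect in the ball of a site of $\Gamma$ therefore lies in $\Gamma$, together with all sites within distance 199 of it. In particular,

$$|\Gamma|\le K(n_1+n_2+w). \tag{A5}$$

We now compare the terms with $|F|\le8$ before and after the repair. Those within distance 10 of a weak bond change by $O(w)$ in total, by (A1). In all other terms the repaired labels equal $+1$.

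A plaquette of the first kind has $|\Sigma|=2$ or 4. By (A3), its term gains at least $2\gamma^4-O(\gamma^8)$. All other changes within distance 10 of such plaquettes total $O(\gamma^6)n_1$.

For every remaining $F$, all closed paths in its bounding box have $\Sigma=0$. The cycle terms and the products of plaquette terms are then unchanged. So are the $(1,3,3)$ terms, which have $\Sigma=\pm1$. A $(2,2,4)$ graph has $I_F=6$ if $\Sigma=0$ and $I_F=-6$ if $\Sigma=\pm2$. After the repair it has $I_F=6$.

A plaquette of the second kind has two opposite corners joined by paths with $\Sigma=\pm2$. A third path through an adjoining unit cube completes a $(2,2,4)$ graph, which gains $12\gamma^8$. Distinct plaquettes give distinct graphs. At most $K(n_1+w)$ of these graphs were excluded in the previous steps.

Adding the contributions gives

$$\ln(z_m'/z_m)\ge(2\gamma^4-K\gamma^6)\,n_1+12\gamma^8n_2-Kw-K\gamma^9|\Gamma| .$$

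For sufficiently small $\gamma$, this inequality and (A5) imply (15). ∎
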